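\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\NN}{\mathbb{N}}
\newcommand{\WW}{\mathbb{Z}_{0}}
\newcommand{\intK}{\operatorname{int}K}
\newcommand{\hw}{h_{\mathrm{w}}}
\newcommand{\hrw}{h_{\mathrm{rw}}}

\title{Short Proofs of Two Data-Rate Theorems\\ for Topological Feedback Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hagihara and Nair proved that the weak topological feedback entropy of a continuous, partially observed plant is the infimum of the bit rates at which a target set can be made weakly invariant. We give a short proof of this theorem, under the same hypotheses, by showing that both quantities are zero. We also give a direct proof of their companion theorem for discontinuous, fully observed plants, and an example in which the entropy of such a plant is positive.
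\end{abstract}

\section{Introduction}

In 2004, Nair, Evans, Mareels and Moran \cite{NEMM} carried the open-cover entropy of Adler, Konheim and McAndrew \cite{AKM} over to systems with inputs. Their \emph{topological feedback entropy (TFE)} gives the critical data rate for confining the state to a compact set. Colonius and Kawan \cite{CK} later approached this problem by counting open-loop controls. Colonius, Kawan and Nair \cite{CKN} showed that the two approaches are essentially equivalent under a strong invariance condition; see also the monograph \cite{Kawan}. More recently, Sibai and Mallada \cite{SM} studied the rate needed when the state may leave the set but must return within a prescribed time.

Hagihara and Nair \cite{HN} extended TFE to partially observed plants and to piecewise continuous plants, and proved a data-rate theorem for each class. Their proof for partial observations has several stages. It establishes subadditivity for a sequence of refined covers, applies Fekete's lemma, and reduces the entropy to a formula with a single control cycle. It then rebuilds an arbitrary coder-controller so that it begins with an observation phase, and enlarges the coding regions to form an open cover.

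In section~\ref{sec:po} we replace all of these stages by one observation. The hypotheses provide $m$ input sequences, one of which takes any given state into the target. Since they serve the \emph{whole} state space, they still work after an arbitrarily long delay. The cost of $\log_2 m$ bits can thus be spread over as many time steps as we like, so the entropy and the infimal data rate both vanish.

The finite cover and the one-symbol coder that we use already occur in \cite{HN}. It is also a familiar principle that a one-off choice among finitely many controls costs no asymptotic rate; see e.g.\ \cite[Sect.~4.9]{KawanChaos}. The step added here is the delay. To our knowledge, the resulting vanishing of the entropy has not been recorded before.

Section~\ref{sec:pc} treats the theorem for discontinuous plants, where a delay can destroy robustness and the entropy can be positive. Our proof there is a condensed form of the one in \cite{HN}, written in the counting language of \cite{CK,CKN}. Neither proof relies on any cited result. The Appendix, which is not needed for either theorem, treats a variant of the first in which the entropy need not vanish.

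\medskip
\noindent\emph{Terminology.} We write $\NN=\{1,2,\ldots\}$, $\WW=\NN\cup\{0\}$ and $y_0^n=(y_0,\ldots,y_n)$. A \emph{word} is a finite sequence of inputs, and $vw$ is the word $v$ followed by $w$. For an open cover $\alpha$ of a compact space, $N(\alpha)$ is the least cardinality of a subcover.

\section{Continuous Plants with Partial Observations}
\label{sec:po}

We first recall the setting of \cite[Sect.~2]{HN}, and then state and prove its data-rate theorem.

\subsection{The Weak Feedback Entropy}

Consider the plant
\begin{equation}\label{plant}
x_{k+1}=f(x_k,u_k)\in X,\qquad y_k=g(x_k)\in Y,\qquad k\in\WW.
\end{equation}
Here $X$ is a compact topological space, $Y$ is a topological space, the inputs $u_k$ belong to a set $U$, and the maps $g$ and $f(\cdot,u)$, $u\in U$, are continuous. A word $w\in U^n$ defines continuous maps $f_w:x_0\mapsto x_n$ and $g_w:x_0\mapsto y_0^n$. The target $K\subsetneq X$ is compact and has nonempty interior. There are two hypotheses:
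\begin{itemize}
\item[(Ob)] For some $s\in\WW$ and $v\in U^s$, the map $g_v$ is a homeomorphism of $X$ onto the subspace $g_v(X)$ of $Y^{s+1}$.
\item[(WCI)] For some $t\in\NN$, every $x\in X$ admits a word $w\in U^t$ with $f_w(x)\in\intK$.
\end{itemize}

Let $\mathcal C$ consist of the tuples $(s,v,\alpha,\tau,G)$ in which $(s,v)$ is as in (Ob), $\alpha$ is a family of open subsets of $Y^{s+1}$ covering $g_v(X)$, $\tau\in\NN$, and $G:\alpha\to U^\tau$ satisfies
\begin{itemize}
\item[(C)] $f_{vG(A)}\bigl(g_v^{-1}(A)\bigr)\subseteq\intK$ for all $A\in\alpha$.
\end{itemize}
For such a tuple and $j\in\NN$, let $\beta_j$ be the family of sets
\begin{equation}\label{beta}
\bigcap_{i=0}^{j-1} f_{vG(A_0)\cdots vG(A_{i-1})}^{-1}\bigl(g_v^{-1}(A_i)\bigr),
\qquad A_0,\ldots,A_{j-1}\in\alpha,
\end{equation}
where the term with $i=0$ is $g_v^{-1}(A_0)$. These sets are open by continuity. They cover $X$ because, for a given initial state, $A_0,A_1,\ldots$ can be chosen in turn.

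\begin{definition}
The \emph{weak topological feedback entropy} of \eqref{plant} with target $K$ is
\[
\hw:=\inf_{(s,v,\alpha,\tau,G)\in\mathcal C}\ \inf_{j\in\NN}\ \frac{\log_2N(\beta_j)}{j(s+\tau)}.
\]
\end{definition}

In \cite{HN} the infimum over $j$ is also written as a limit. We do not need the equality of the two forms, since our estimates hold for each $j$ separately.

\subsection{The Data Rate for Weak Invariance}

A \emph{coder-controller} consists of finite alphabets $S_k$ of sizes $\mu_k\ge1$ and maps $\gamma_k,\delta_k$, which generate symbols and inputs by
\begin{equation}\label{cc}
\sigma_k=\gamma_k(y_0^k,\sigma_0^{k-1})\in S_k,\qquad
u_k=\delta_k(\sigma_0^k)\in U,\qquad k\in\WW.
\end{equation}
Let $Q$ be the set of times $q\in\NN$ such that $x_q\in\intK$ for every $x_0\in X$. The coder-controller makes $K$ \emph{weakly invariant} if $Q\ne\emptyset$, and its data rate is then
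\begin{equation}\label{rate}
R:=\inf_{q\in Q}\frac1q\sum_{k=0}^{q-1}\log_2\mu_k .
\end{equation}

The next statement is the theorem of \cite[Sect.~2.2]{HN}, strengthened by its last sentence.

\begin{theorem}\label{thm:po}
Let the plant \eqref{plant} satisfy (Ob) and (WCI). Every coder-controller that makes $K$ weakly invariant has $R\ge\hw$, and there are such coder-controllers with $R$ arbitrarily close to $\hw$. Moreover, $\hw=0$.
\end{theorem}

\noindent\emph{Proof.} Fix $s,v$ as in (Ob) and $t$ as in (WCI). The open sets $f_w^{-1}(\intK)$, $w\in U^t$, cover $X$. Let $w_1,\ldots,w_m$ index a finite subcover.

Now take any $n\in\NN$ and any word $z\in U^n$. For each $x\in X$ the state $f_{vz}(x)$ is again in $X$, so some $w_i$ takes it into $\intK$. Hence the $m$ open sets $f_{vzw_i}^{-1}(\intK)$ cover $X$. Since $g_v$ is a homeomorphism onto its image, there are open sets $L_i\subseteq Y^{s+1}$ with
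\begin{equation}\label{key}
g_v^{-1}(L_i)=f_{vzw_i}^{-1}(\intK),\qquad 1\le i\le m,
\end{equation}
and these sets cover $g_v(X)$.

\paragraph{Necessity.}
Put $\alpha=\{L_1,\ldots,L_m\}$, $\tau=n+t$ and $G(L_i)=zw_i$, using the least index if a set is repeated. Then (C) holds by \eqref{key}. By \eqref{beta}, the cover $\beta_j$ has at most $m^j$ members, so
\[
0\le\hw\le\frac{\log_2m}{s+n+t}.
\]
As $m$ does not depend on $n$, we get $\hw=0$. Thus $R\ge\hw$, because every data rate is nonnegative.

\paragraph{Achievability.}
Let $S_s=\{1,\ldots,m\}$ and let all other alphabets be singletons. The controller begins by applying $v$. At time $s$ the coder sends the least $i$ with $y_0^s\in L_i$, and the controller continues with $zw_i$, followed by arbitrary fixed inputs. By \eqref{key}, $x_{s+n+t}\in\intK$ for every $x_0\in X$. Therefore $K$ is weakly invariant and $R\le(\log_2m)/(s+n+t)$, which tends to $0=\hw$ as $n\to\infty$. \qed

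\medskip
If this scheme is restarted every $q=s+n+t$ steps, then $x_q,x_{2q},\ldots\in\intK$ and $\log_2m$ bits are sent per period. So rates arbitrarily close to zero also suffice for periodic visits to the target. The price of a low rate is a long period.

\section{Discontinuous Plants with Full Observations}
\label{sec:pc}

We turn to the setting of \cite[Sect.~3]{HN}, in which the control must tolerate small errors in the initial state.

\subsection{The Robust Weak Feedback Entropy}

Let $X$ be a compact topological space and $K\subseteq X$ a compact set with nonempty interior. Consider the plant
\begin{equation}\label{plant2}
x_{k+1}=F(x_k,u_k)\in X,\qquad u_k\in U,\qquad k\in\WW,
\end{equation}
and write $F_w:x_0\mapsto x_n$ for $w\in U^n$. In \cite{HN} the maps $F(\cdot,u)$ are piecewise continuous; here they may be arbitrary. For each word $w$, define the open set
\[
D_w:=\operatorname{int}F_w^{-1}(\intK).
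\]
Thus $x\in D_w$ exactly when $w$ takes a whole neighbourhood of $x$ into $\intK$. In this notation, the hypothesis of \cite{HN} reads:
\begin{itemize}
\item[(RWI)] For some $t\in\NN$, the sets $D_w$, $w\in U^t$, cover $X$.
\end{itemize}
Let $\mathcal{RC}$ consist of the triples $(\alpha,\tau,G)$ in which $\alpha$ is an open cover of $X$, $\tau\in\NN$, and $G:\alpha\to U^\tau$ satisfies
\begin{itemize}
\item[(RC)] $F_{G(A)}(A)\subseteq\intK$, or equivalently $A\subseteq D_{G(A)}$, for all $A\in\alpha$.
\end{itemize}
Any cover of $X$ by sets $D_w$, with words of a common length, gives such a triple: label each set by one of its words. In particular, (RWI) implies $\mathcal{RC}\ne\emptyset$.

\begin{definition}
The \emph{robust weak topological feedback entropy} of \eqref{plant2} with target $K$ is
\[
\hrw:=\inf_{(\alpha,\tau,G)\in\mathcal{RC}}\frac{\log_2N(\alpha)}{\tau}.
\]
\end{definition}

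\subsection{The Data Rate for Robust Weak Invariance}

Take a coder-controller \eqref{cc} with $y_k=x_k$, and let $w_q(x)\in U^q$ consist of the first $q$ inputs that it generates from the initial state $x$. Let $Q_{\mathrm{rw}}$ be the set of $q\in\NN$ such that $x\in D_{w_q(x)}$ for every $x\in X$. The coder-controller makes $K$ \emph{robustly weakly invariant} if $Q_{\mathrm{rw}}\neq\emptyset$. Its rate $R$ is then given by \eqref{rate} with $Q_{\mathrm{rw}}$ in place of $Q$.

\begin{theorem}[{\cite[Sect.~3.2]{HN}}]\label{thm:pc}
Let the plant \eqref{plant2} satisfy (RWI). Every coder-controller that makes $K$ robustly weakly invariant has $R\ge\hrw$, and there are such coder-controllers with $R$ arbitrarily close to $\hrw$.
\end{theorem}

\paragraph{Necessity.}
Let $q\in Q_{\mathrm{rw}}$. The sets $D_{w_q(x)}$, $x\in X$, cover $X$ and so give a triple in $\mathcal{RC}$ with $\tau=q$. There are at most $\mu_0\cdots\mu_{q-1}$ of them, because the symbols determine the inputs. Hence $\hrw\le\frac1q\sum_{k=0}^{q-1}\log_2\mu_k$. Taking the infimum over $q$ gives $\hrw\le R$.

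\paragraph{Achievability.}
Given $(\alpha,\tau,G)\in\mathcal{RC}$, choose a subcover $A_1,\ldots,A_m$ with $m=N(\alpha)$. At time $0$ the coder sends the least $i$ with $x_0\in A_i$; all later alphabets are singletons. The controller applies $G(A_i)$, followed by arbitrary fixed inputs. Since $x_0\in A_i\subseteq D_{G(A_i)}$, we have $\tau\in Q_{\mathrm{rw}}$ and $R\le(\log_2N(\alpha))/\tau$. The infimum of this bound over $\mathcal{RC}$ is $\hrw$. \qed

\medskip
The delay argument of section~\ref{sec:po} cannot work here, even for piecewise constant plants.

\begin{example}
Let $X=[-1,1]\cup\{2,3,4\}$ and $U=\{a,b\}$. The target is $K=\{2,3\}$, which is open in $X$. Both inputs send $[-1,0)$ to $2$ and $[0,1]$ to $3$. Input $a$ sends $2,3,4$ to $2,4,4$ respectively, and input $b$ sends them to $4,2,2$. Then
\[
D_a=[-1,1]\cup\{2\},\qquad D_b=[-1,1]\cup\{3,4\}.
\]
So (RWI) holds, and the least value of $N(\alpha)$ with $\tau=1$ is $2$. After one step, the image of any neighbourhood of $0$ contains $\{2,3\}$. Each input maps both $\{2,3\}$ and $\{2,4\}$ onto $\{2,4\}\not\subseteq K$. Thus $0\notin D_w$ whenever $w$ has length at least $2$. Only $\tau=1$ is therefore feasible, and $\hrw=1$.
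\end{example}

\section{Conclusion}

Both data-rate theorems of \cite{HN} follow in a few lines from the definitions. In the partially observed case the entropy is zero, because every input leaves the state in a compact space from which the target can be reached, and there is no deadline for reaching it. A positive critical rate requires a change in one of these features. For instance, one may allow a noncompact state space as in \cite{NEMM}, or bound the return time as in \cite{SM}. Our vanishing result does not apply to the entropies of those papers.

\appendix

\section{A Variant with Restricted Initial States}

We show that the two constructions in the proof of Theorem~\ref{thm:po} also give the data-rate theorem when the entropy need not vanish. The additional ingredient is the counting of controls, as in \cite{CK,CKN}.

Let $X$ in \eqref{plant} be any topological space, and let the initial states range over a compact set $X_0$ with $K\subseteq X_0\subseteq X$. Accordingly, restrict $g_v$ to $X_0$ in (Ob), in the definition of $\mathcal C$ and in \eqref{beta}, and define $Q$ using only $x_0\in X_0$. Each cycle ends in $K\subseteq X_0$, so $\beta_j$ is an open cover of the space $X_0$.

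Say that $W\subseteq U^q$ \emph{steers} a set $Z$ if the sets $f_w^{-1}(\intK)$, $w\in W$, cover $Z$. Let $r(q)$ be the least size of a finite $W\subseteq U^q$ that steers $X_0$, with $r(q)=\infty$ if there is none. Put $h:=\inf_{q\in\NN}(\log_2r(q))/q$.

\begin{proposition}
Suppose that $(s,v)$ satisfies (Ob) on $X_0$ and that $U^t$ steers $f_v(X_0)$ for some $t\in\NN$. Then $\hw=h=\inf R$, where the infimum is over the coder-controllers that make $K$ weakly invariant.
\end{proposition}

\begin{proof}
If $q\in Q$, the coder-controller generates at most $\mu_0\cdots\mu_{q-1}$ words of length $q$, and they steer $X_0$. Hence $R\ge h$. By (C), the word $vG(A_0)\cdots vG(A_{j-1})$ takes the set \eqref{beta} into $\intK$. Hence $N(\beta_j)\ge r(j(s+\tau))$ and $\hw\ge h$.

Conversely, choose $w_1,\ldots,w_m\in U^t$ that steer the compact set $f_v(X_0)$; in particular $r(s+t)\le m$. Take any $q$ with $r(q)<\infty$, and a set $W\subseteq U^q$ of size $r(q)$ that steers $X_0$. Since $K\subseteq X_0$, for each $k\in\NN$ the words $vw_iz_1\cdots z_k$ with $1\le i\le m$ and $z_1,\ldots,z_k\in W$ steer $X_0$. Use these words in place of the $vzw_i$ in \eqref{key}, taking preimages in $X_0$. The two constructions that follow \eqref{key} then bound both $\hw$ and $\inf R$ by
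\[
\frac{\log_2m+k\log_2r(q)}{s+t+kq}.
\]
Let $k\to\infty$ and take the infimum over $q$.
\end{proof}

For example, let $X=Y=U=\mathbb R$, $f(x,u)=2x+u$, $g(x)=x$ and $X_0=K=[-1,1]$. The sets $f_w^{-1}(\intK)$, $w\in U^q$, are the open intervals of length $2^{1-q}$. Thus $r(q)=2^q+1$, and the critical rate is one bit per sample.

\end{document}
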